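\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{Finite Exactness and the Sharp Rate of Convergence in the Causal Inflation Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inflation hierarchy tests whether a probability distribution can be produced by a given network of independent classical sources. We determine its worst-case rate of convergence and the networks on which it terminates. For a network with $s$ sources and $d$ joint outcomes, every distribution that passes order $n$ lies within total variation distance $O(s^2d/n)$ of a compatible one. This improves the $O(n^{-1/2})$ bound of Navascu\'es and Wolfe. The proof compares multidimensional permanents with a concave capacity, uniformly in $n$. In the other direction, a complex deformation of the source distributions gives incompatible distributions at distance of order $1/n$ that pass order $n$. It applies to the triangle and to the five-node chain, and these are the only obstructions. For an arbitrary network, either a finite order is exact for each choice of alphabets, or the error is $\Theta(1/n)$ for all sufficiently large alphabets. The first case occurs precisely when pairwise connected nodes always share a source and the graph of the network omits four induced subgraphs.
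\end{abstract}

\maketitle

\section{Introduction}

A causal network explains correlations by independent hidden sources, each of which reaches only some of the observers \cite{Branciard2010,Fritz2012}. Deciding whether a distribution has such an explanation is a basic task in causal inference and in the study of network nonlocality \cite{Tavakoli2022}. Independence makes the compatible set nonconvex. The inflation technique of Wolfe, Spekkens and Fritz \cite{Wolfe2019} replaces the task by linear programs on networks with several copies of each source. It underlies, for example, the proof that the Elegant Joint Measurement has no classical model in the triangle \cite{Gitton2025}.

Navascu\'es and Wolfe \cite{NW2020} arranged these programs in a hierarchy indexed by the number $n$ of copies. They proved that a distribution passing order $n$ is within $O(n^{-1/2})$ of the compatible set. They also found networks for which a finite order is exact, and asked whether this always happens. To our knowledge their exponent has not been improved. We recall, but have not been able to consult, a manuscript of Blair \cite{Blair2026} on binary networks in which each source has two children. As we remember it, it shows that the hierarchy terminates only for disjoint unions of double stars, gives lower bounds of order $1/n$ for the triangle and the square, and leaves the upper bound at $n^{-1/2}$. We claim no priority for those statements. Related work treats quasiprobabilistic network models \cite{Becsi2026} and the convergence of quantum inflation on trees \cite{Xu2026}.

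Our lower bounds adapt a step in the analysis of the eigenstate quantum bootstrap by Zhou and Keren \cite{ZhouKeren2026}. They move a parameter of a physical moment functional to an unphysical value. The algebraic identities are unaffected, and each finite collection of positivity tests survives a small enough move. Here the parameter is a bias of the hidden sources, which we allow to be complex. This step can be made quantitative.

The deformation gives feasible distributions at distance of order $1/n$ from the compatible set in two networks, the triangle and the five-node chain. Continuity alone would not reach this distance. We add a correction that depends on one source at a time and is invisible to the constraints.

Our main result is the matching upper bound, valid for every network. It reconstructs a compatible distribution by reweighting the sources in a single deterministic assignment of the inflation variables. We then show that a network containing neither obstruction is characterized at a finite order. This answers the question of Navascu\'es and Wolfe for each network, with sources of arbitrary size.

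Section~\ref{Sec:Lower} constructs the two obstructions, Section~\ref{Sec:Upper} proves the rate, and Section~\ref{Sec:General} gives the classification. The remaining questions concern small alphabets and stronger hierarchies.

\section{Finite nonexactness in two networks}\label{Sec:Lower}

\subsection{The inflation hierarchy}

A \emph{network} has a finite set $V$ of observed nodes and $s$ sources. Each node $v$ has a nonempty set $\pa(v)\subset[s]=\{1,\ldots,s\}$ of parent sources and a finite alphabet $\Omega_v$. Put $\Omega=\prod_v\Omega_v$ and $d=|\Omega|$. A distribution on $\Omega$ is \emph{compatible} if it is the law of
\[
X=\bigl(F_v(\lambda_r:r\in\pa(v))\bigr)_{v\in V}
\]
for independent random variables $\lambda_1,\ldots,\lambda_s$ and measurable responses $F_v$. Let $\mathcal Q$ be the set of compatible distributions.

A \emph{face} is a set of nodes with a common parent. A source may carry several independent variables, and a node may ignore any of them. Hence any model built from finitely many independent variables, each read only within one face, gives a compatible distribution. This includes private randomness.

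The inflation of order $n$ has one $\Omega_v$-valued variable for each node $v$ and each element of $[n]^{\pa(v)}$. An index vector $\bj\in[n]^s$ selects one variable for each node, and thus an outcome $X^{\bj}\in\Omega$. Following Ref.~\cite{NW2020}, let $\mathcal F_n$ consist of the distributions $P$ for which these variables have a joint law such that
\begin{enumerate}
\item[(I1)] the law is invariant under independent permutations of the $n$ indices of each source;
\item[(I2)] the diagonal outcomes $X^{(1,\ldots,1)},\ldots,X^{(n,\ldots,n)}$ are independent, each with law $P$.
\end{enumerate}
Taking $n$ independent copies of every source shows that $\mathcal Q\subset\mathcal F_n$. The error at order $n$ is
\begin{equation}
e_n=\sup_{P\in\mathcal F_n}\dist(P,\mathcal Q),\qquad
\dist(P,Q)=\max_{E\subset\Omega}|P(E)-Q(E)|.
\end{equation}
The means of a complex function of modulus at most one under $P$ and $Q$ differ by at most $2\dist(P,Q)$.

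\subsection{A formal source deformation}

Start from a model with finitely valued sources and outcome $X$. Let $D\subset[s]$ have at most three elements. For $r\in D$, let $\chi_r$ be a complex function of $\lambda_r$ such that
\begin{equation}\label{eq:flip}
|\chi_r|=1,\qquad (X,\chi_r)\text{ and }(X,-\chi_r)\text{ have the same law}.
\end{equation}
For real $\epsilon$, multiply the law of $\lambda_r$ by $1+\epsilon\chi_r$. The new weights have total mass one but are complex. The formal outcome distribution is
\begin{equation}\label{eq:formal}
P_\epsilon(x)=\E\Bigl[\mathbf 1_{X=x}\prod_{r\in D}(1+\epsilon\chi_r)\Bigr].
\end{equation}

\begin{lemma}[Persistence of feasibility]\label{lem:deform}
If $P_\epsilon$ is real and $\epsilon^2\le1/(100n)$, then $P_\epsilon\in\mathcal F_n$.
\end{lemma}

\begin{proof}
Take $n$ independent copies of each undeformed source, and define the inflation variables by the original responses. Write $\chi_r^t$ for the value of $\chi_r$ on copy $t$. For a function $G$ of $\chi_r^1,\ldots,\chi_r^n$, let $\langle G\rangle$ be its average over the $2^n$ sign changes of the arguments. Set
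\[
Z_r=\prod_{t=1}^n(1+\epsilon\chi_r^t),\qquad G_r=\frac{(1+|Z_r-1|)^3-1}{3},
\]
and reweight the copies by
\begin{equation}
\Phi=\operatorname{Re}\prod_{r\in D}Z_r+\sum_{r\in D}\bigl(G_r-\langle G_r\rangle\bigr).
\end{equation}
This weight has the symmetry required in (I1).

Let $E$ be the event that the diagonal outcomes are $x_1,\ldots,x_n$. Independence of the copies gives $\E[\mathbf 1_E\prod_rZ_r]=\prod_tP_\epsilon(x_t)$, which is real. For fixed $r$, the pairs $(X^{(t,\ldots,t)},\chi_r^t)$ are independent and satisfy \eqref{eq:flip}. Therefore $\E[\mathbf 1_EG_r]=\E[\mathbf 1_E\langle G_r\rangle]$. It follows that $\E[\mathbf 1_E\Phi]=\prod_tP_\epsilon(x_t)$ and $\E\Phi=1$.

Only positivity remains. Since $|D|\le3$, the arithmetic--geometric mean inequality gives
\[
\Bigl|\prod_rZ_r-1\Bigr|\le\prod_r(1+|Z_r-1|)-1\le\sum_rG_r,
\]
so $\Phi\ge1-\sum_r\langle G_r\rangle$. The sign averages factor over $t$:
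\[
\langle Z_r\rangle=1,\qquad\langle|Z_r|^2\rangle=(1+\epsilon^2)^n,\qquad
\langle|Z_r|^4\rangle\le(1+6\epsilon^2+\epsilon^4)^n\le e^{0.07}.
\]
With $y=|Z_r-1|$ we obtain $\langle y^2\rangle<0.0101$ and $\langle y^4\rangle\le8(1+e^{0.07})<17$. As $G_r=y+y^2+y^3/3$, Cauchy--Schwarz yields
\[
\langle G_r\rangle\le\sqrt{0.0101}+0.0101+\tfrac13\sqrt{0.0101\cdot17}<\tfrac14 .
\]
Thus $\Phi>0$, and the reweighted law satisfies (I1) and (I2).
\end{proof}

\subsection{The triangle}

The triangle has three nodes $A(\lambda_2,\lambda_3)$, $B(\lambda_3,\lambda_1)$ and $C(\lambda_1,\lambda_2)$, here with values $\pm1$. Take uniform signs as sources and set
\[
A=\lambda_2\lambda_3,\qquad B=\lambda_3\lambda_1,\qquad C=\lambda_1\lambda_2,\qquad\chi_r=\ii\lambda_r.
\]
Reversing all three signs preserves the outcome. This proves \eqref{eq:flip} and removes the odd powers of $\epsilon$ from \eqref{eq:formal}. Hence
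\begin{equation}
P_\epsilon=\bigl(1-\epsilon^2(A+B+C)\bigr)P_0 .
\end{equation}
Under this real distribution $ABC=1$, and each output has mean $-\epsilon^2$. The proof below uses the rigidity of the parity constraint, which is known from parity token counting \cite{Boreiri2023,Boreiri2023b}. The order of the bound is the one we recall from Ref.~\cite{Blair2026}.

\begin{theorem}[The triangle]\label{thm:triangle}
For the binary triangle, $e_n\ge1/(1000n)$ for every $n\ge1$.
\end{theorem}

\begin{proof}
Take $\epsilon^2=1/(100n)$, so that $P_\epsilon\in\mathcal F_n$. Let $Q$ be compatible and $\delta=\dist(P_\epsilon,Q)$. In a model for $Q$, the identity $ABC=1$ fails with probability at most $\delta$. Draw fresh copies $\lambda_1',\lambda_3'$ and define
\[
g_2=C(\lambda_1',\lambda_2),\qquad g_3=B(\lambda_3,\lambda_1'),\qquad g_1=B(\lambda_3',\lambda_1)B(\lambda_3',\lambda_1').
\]
With probability at least $1-4\delta$, parity holds at all four source triples obtained by choosing $\lambda_1$ or $\lambda_1'$ and $\lambda_3$ or $\lambda_3'$. Parity at $(\lambda_1',\lambda_2,\lambda_3)$ gives $A=g_2g_3$. Parity at the two triples containing $\lambda_3'$ gives $C=g_1g_2$. The remaining triple gives $B=g_3g_1$.

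Fix values of $\lambda_1',\lambda_3'$ for which these three identities hold with probability at least $1-4\delta$. The signs $g_r$ are now independent, with means $m_r$. The numbers $m_2m_3$, $m_3m_1$ and $m_1m_2$ are each at most $-\epsilon^2+2\delta+8\delta$. Their product is a square, so one of them is nonnegative. Hence $\delta\ge\epsilon^2/10$.
\end{proof}

\subsection{The five-node chain}

The chain has nodes
\[
L(\lambda_1),\qquad A(\lambda_1,\lambda_2),\qquad B(\lambda_2,\lambda_3),\qquad C(\lambda_3,\lambda_4),\qquad R(\lambda_4).
\]
It describes the bilocal scenario \cite{Branciard2010}, with $L$ and $R$ as measurement settings. To satisfy \eqref{eq:flip}, we hide each deformed variable by splitting it into three additive shares.

Let $L=\lambda_1$ and $R=\lambda_4$ be uniform on $[3]$, and let $\lambda_2=\alpha$ and $\lambda_3=\gamma$ be uniform on $\mathbb Z_4^3$. Write $|\alpha|$ for the sum of the coordinates of $\alpha$. Set $A=\alpha_L$, $C=\gamma_R$ and $B=(\beta,\kappa)$, where
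\[
\beta=\alpha+\gamma,\qquad
\kappa=\begin{cases}\alpha\bmod2,&|\beta|\text{ even},\\ *,&|\beta|\text{ odd}.\end{cases}
\]
The five alphabets have sizes $3,4,288,4,3$. Define $h(B)=(-1)^{|\kappa|}\ii^{-|\beta|}$ if $|\beta|$ is even, and $h(B)=0$ otherwise. Then
\begin{equation}\label{eq:chain-identities}
\ii^{|\beta|}=\ii^{|\alpha|+|\gamma|},\qquad h(B)=\operatorname{Re}\ii^{|\alpha|-|\gamma|}.
\end{equation}

We deform with $\chi_2=\ii^{|\alpha|}$ and $\chi_3=\ii^{-|\gamma|}$. Given the settings, choose $j\notin\{L,R\}$. Adding $2$ to both $\alpha_j$ and $\gamma_j$ preserves the outcome and reverses $\chi_2$ and $\chi_3$. This proves \eqref{eq:flip} and removes the terms linear in $\epsilon$. If $|\beta|$ is odd, adding $1$ to $\alpha_j$ and subtracting $1$ from $\gamma_j$ preserves the outcome and reverses $\chi_2\chi_3$. If $|\beta|$ is even, then $\chi_2\chi_3=h(B)$. Therefore $P_\epsilon=(1+\epsilon^2h)P_0$ is real. Equations \eqref{eq:formal} and \eqref{eq:chain-identities} give
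\begin{equation}\label{eq:chain-means}
\E_{P_\epsilon}\ii^{|\beta|}=0,\qquad\E_{P_\epsilon}h=\frac{\epsilon^2}{2}.
\end{equation}

\begin{theorem}[The chain]\label{thm:chain}
For the chain with these alphabets, $e_n\ge1/(8800n)$ for every $n\ge1$.
\end{theorem}

\begin{proof}
Again take $\epsilon^2=1/(100n)$, a compatible $Q$, and $\delta=\dist(P_\epsilon,Q)$. We may assume $\delta\le1/90$. Then $Q(L=R=j)\ge1/10$ for each $j\in[3]$.

Fix a model for $Q$. For each $j$, draw a fresh copy of $\lambda_1$ conditioned on $L=j$, and let $\alpha_j$ be the response of $A$ to this copy and $\lambda_2$. Define $\gamma_j$ from $\lambda_3$ and a fresh copy of $\lambda_4$ conditioned on $R=j$. The vectors $\alpha$ and $\gamma$ are independent. The triple $(\alpha_j,B,\gamma_j)$ has the law of $(A,B,C)$ under $Q$ given $L=R=j$.

Consider the test that $\beta_j=\alpha_j+\gamma_j$ and, unless $\kappa=*$, that $\kappa_j=\alpha_j\bmod2$. The corresponding test on $(A,B,C)$ never fails under $P_\epsilon$ when $L=R=j$. These three settings are disjoint events, so the three failure probabilities in our model sum to at most $10\delta$. If no test fails, \eqref{eq:chain-identities} holds. With $a=\E\,\ii^{|\alpha|}$ and $c=\E\,\ii^{|\gamma|}$, independence gives
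\[
\bigl|\E_Q\ii^{|\beta|}-ac\bigr|\le20\delta,\qquad
\bigl|\E_Qh-\operatorname{Re}(a\bar c)\bigr|\le20\delta .
\]
By \eqref{eq:chain-means}, $|ac|\le22\delta$ and $\operatorname{Re}(a\bar c)\ge\epsilon^2/2-22\delta$. Since $\operatorname{Re}(a\bar c)\le|ac|$, we obtain $\delta\ge\epsilon^2/88$.
\end{proof}

\section{Convergence to the compatible set}\label{Sec:Upper}

We now consider an arbitrary network with $s,d\ge2$. In the other cases every distribution is compatible.

\subsection{Tables and capacities}

A \emph{table} $T$ assigns a value to every variable of the inflation, and so defines outcomes $X_T(\bj)$ for $\bj\in[n]^s$. Given probability vectors $p_1,\ldots,p_s$ on $[n]$, let $Q_{T,p}$ be the law of $X_T(\bj)$ when the coordinates $j_r$ are independent with laws $p_r$. This distribution is compatible. The bound of Ref.~\cite{NW2020} comes from uniform $p_r$. We gain a further factor $n^{-1/2}$ by choosing them suitably.

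For $w:\Omega\to\mathbb R$, write $P(w)=\sum_xP(x)w(x)$. Let $\sigma_1,\ldots,\sigma_s$ be independent uniform permutations of $[n]$, put $\sigma(t)=(\sigma_1(t),\ldots,\sigma_s(t))$, and define the normalized permanent
\[
K_T(w)=\E_\sigma\prod_{t=1}^nw\bigl(X_T(\sigma(t))\bigr).
\]
If a random table witnesses $P\in\mathcal F_n$, then (I1) and (I2) give
\begin{equation}\label{eq:generating}
\E_TK_T(w)=P(w)^n .
\end{equation}

For $w>0$ and uniform $\bj$, define
\begin{equation}\label{eq:capacity}
\capa_T(w)=\min\Bigl\{\E_{\bj}\Bigl[w(X_T(\bj))\prod_{r=1}^sa_r(j_r)\Bigr]:\ a_r>0,\ \prod_{j=1}^na_r(j)=1\text{ for all }r\Bigr\}.
\end{equation}
Capacities and scalings of this kind are standard in the study of permanents \cite{Gurvits2008,Barvinok2011}. In the variables $\log a_r(j)$, on the subspace defined by the constraints, the objective is coercive and has positive definite Hessian. The minimizer $a$ is therefore unique and depends smoothly on $w$.

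We need three consequences. First, $\capa_T$ is concave, being a minimum of linear functions. Second, differentiation at the minimizer gives
\begin{equation}\label{eq:gradient}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\log\capa_T(w+tv)=\frac{Q_{T,p}(v)}{Q_{T,p}(w)},\qquad p_r\propto a_r .
\end{equation}
Third, the Lagrange conditions say that the array
\[
M(\bj)=\frac{w(X_T(\bj))\prod_ra_r(j_r)}{\capa_T(w)}
\]
has mean one on every \emph{slice} $\{\bj:j_r=j\}$. The product constraints in \eqref{eq:capacity} give
\begin{equation}\label{eq:scaling}
K_T(w)=\capa_T(w)^n\;\E_\sigma\prod_{t=1}^nM(\sigma(t)).
\end{equation}

\subsection{Uniform moment bounds}

The last factor in \eqref{eq:scaling} must be bounded above and below independently of $n$. For matrices, its asymptotics were found by McCullagh \cite{McCullagh2014}. For arrays of higher dimension, Barvinok and Samorodnitsky \cite{Barvinok2011} give estimates within a power of $n$. The following expansion removes that loss near the constant array.

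\begin{lemma}[Uniform moment bounds]\label{lem:moments}
Let $f:[n]^s\to[-\theta,\theta]$ have mean zero on every slice, and put $m_k=\E_\sigma\prod_{t=1}^kf(\sigma(t))$. Then
\[
\binom nk|m_k|\le(13s\theta)^k\qquad(1\le k\le n).
\]
\end{lemma}

\begin{proof}
We use $\binom nk\le(en/k)^k$. If $k>n/s$, this and $|m_k|\le\theta^k$ suffice. Suppose $k\le n/s$.

For $j_1,\ldots,j_k\in[n]$, the determinant of the matrix $(\mathbf 1_{j_t=j_{t'}})_{t,t'}$ is one if the entries are distinct and zero otherwise. Expanding this determinant in each of the $s$ coordinates gives
\[
m_k=\Bigl(\frac{n^k(n-k)!}{n!}\Bigr)^{s}\sum_{\pi_1,\ldots,\pi_s\in S_k}\Bigl(\prod_r\operatorname{sgn}\pi_r\Bigr)n^{-\ell(\pi)}\,\E_\pi\prod_{t=1}^kf(\bj^t).
\]
Here $\ell(\pi)=\sum_r(k-\cyc\pi_r)$, and $\cyc$ counts cycles. Under $\E_\pi$, the $r$th coordinates of $\bj^1,\ldots,\bj^k$ are constant along the cycles of $\pi_r$, and all these values are independent and uniform.

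Suppose that some $t$ is moved by at most one of the $\pi_r$. Then at least $s-1$ coordinates of $\bj^t$ occur in no other factor, and averaging over them gives zero. In a nonzero term, the permutations therefore move at least $2k$ points in total. A permutation that moves $b$ points has $k-\cyc\ge b/2$, so $\ell(\pi)\ge k$.

Since $sk\le n$, such a term has $n^{-\ell(\pi)}\le(sk/n)^k(sk)^{-\ell(\pi)}$. The identity $\sum_{\pi\in S_k}y^{k-\cyc\pi}=\prod_{j<k}(1+jy)$ gives
\[
\sum_{\pi_1,\ldots,\pi_s}(sk)^{-\ell(\pi)}=\prod_{j<k}\Bigl(1+\frac j{sk}\Bigr)^s\le e^{k/2}.
\]
The prefactor in the expansion is $\prod_{j<k}(1-j/n)^{-s}\le e^{sk^2/n}\le e^k$, because $j/n\le1/2$. Altogether $\binom nk|m_k|\le(e^{5/2}s\theta)^k$.
\end{proof}

\begin{lemma}[Permanent and capacity]\label{lem:compare}
Let $\rho=1/(200s^2)$. For every $n$, every table $T$ and every $w$ with $\|w-1\|_\infty\le\rho$,
\[
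\tfrac23\capa_T(w)^n\le K_T(w)\le\tfrac43\capa_T(w)^n .
\]
\end{lemma}

\begin{proof}
Put $\eta=-\log(1-\rho)$, so that $|\log w|\le\eta$. Let $\bar a_r$ be the arithmetic mean of the minimizer $a_r$. By definition, $\capa_T(w)$ is within a factor $e^\eta$ of $\prod_r\bar a_r$. By the slice condition, it is also within a factor $e^\eta$ of $a_r(j)\prod_{r'\ne r}\bar a_{r'}$. Hence $|\log(a_r(j)/\bar a_r)|\le2\eta$, and
\[
|\log M|\le(2s+2)\eta\le\frac1{66s}.
\]
Thus $f=M-1$ satisfies Lemma~\ref{lem:moments} with $\theta=1/(52s)$. Expanding the product gives
\[
\Bigl|\E_\sigma\prod_tM(\sigma(t))-1\Bigr|\le\sum_{k=1}^n\binom nk|m_k|\le\sum_{k\ge1}4^{-k}=\frac13 .
\]
Now apply \eqref{eq:scaling}.
\end{proof}

\subsection{Reconstruction and convergence}

By \eqref{eq:gradient}, it is enough to find a table whose capacity has an approximate critical point on the hyperplane $P(w)=1$. On that hyperplane the average in \eqref{eq:generating} is constant, and concavity will supply such a point.

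\begin{theorem}[Rate of convergence]\label{thm:rate}
For every network, every $n\ge1$ and every $P\in\mathcal F_n$, there is a compatible distribution $Q$, generated by sources with at most $n$ values each, such that
\begin{equation}\label{eq:rate}
\dist(P,Q)\le\frac{1250\,s^2d}{n}.
\end{equation}
\end{theorem}

\begin{proof}
We treat $s,d\ge2$ first. Let
\[
\mathcal B=\{u\in\mathbb R^\Omega:P(u)=0,\ \|u\|_\infty\le\rho\},
\]
a symmetric convex body in a space of dimension $d-1$. Equation~\eqref{eq:generating} gives $\E_TK_T(1+u)=1$ on $\mathcal B$. Integrating over $\mathcal B$ and over $\mathcal B/2$, we find a table $T$ with
\[
\int_{\mathcal B}K_T(1+u)\,\mathrm du\le2^{d-1}\int_{\mathcal B/2}K_T(1+u)\,\mathrm du .
\]
Fix this table, and put $\varphi(u)=\log\capa_T(1+u)$. The function $\varphi$ is concave. Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:doubling}
\int_{\mathcal B}e^{n\varphi}\le2^d\int_{\mathcal B/2}e^{n\varphi}.
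\end{equation}

Let $u_*$ maximize $\varphi$ on $\mathcal B$, and let $g=\varphi(u_*)-\max_{\mathcal B/2}\varphi$. The map $u\mapsto(u+u_*)/2$ sends $\mathcal B/2$ into $\mathcal B$ and has Jacobian $2^{1-d}$. By concavity it increases $\varphi$ by at least $g/2$. Hence
\[
\int_{\mathcal B}e^{n\varphi}\ge2^{1-d}e^{ng/2}\int_{\mathcal B/2}e^{n\varphi}.
\]
Comparison with \eqref{eq:doubling} shows that $g\le4d\log2/n<3d/n$.

Set $\mu=6d/(n\rho)$ and maximize $\varphi(u)-\mu\|u\|_\infty$ over $\mathcal B$. On $\mathcal B/2$ this function attains a value at least $\max_{\mathcal B/2}\varphi-3d/n$. Where $\|u\|_\infty=\rho$, it is strictly smaller than that number. A maximizer $u_1$ therefore lies in the relative interior of $\mathcal B$. For every $v$ with $P(v)=0$, the derivative of $\varphi$ at $u_1$ in the direction $v$ is then at most $\mu\|v\|_\infty$.

Let $Q=Q_{T,p}$ be the distribution in \eqref{eq:gradient} for $w=1+u_1$. Since $Q(w)\le1+\rho$, we have $Q(v)\le(1+\rho)\mu\|v\|_\infty$. Taking $v=\mathbf 1_E-P(E)$ yields, for every event $E$,
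\[
Q(E)-P(E)\le\frac{6(1+\rho)d}{n\rho}\le\frac{1250\,s^2d}{n}.
\]
This proves \eqref{eq:rate}. The case $d=1$ is trivial. If $s=1$, round the probabilities of $P$ to multiples of $1/n$ with sum one; the error is at most $d/n$.
\end{proof}

The proof uses only \eqref{eq:generating} and the compatibility of $Q_{T,p}$. It therefore also covers acyclic causal structures with arrows between observed nodes and latent roots. In that case each inflation variable is a response function of the observed parents, and $X_T(\bj)$ is computed recursively. This corresponds to the unpacking construction of Ref.~\cite{NW2020}. The number $d$ still counts only observed outcomes.

\subsection{Application to the triangle and the chain}

For the binary triangle, Theorems~\ref{thm:triangle} and~\ref{thm:rate} give
\[
\frac1{1000n}\le e_n\le\frac{90000}{n}\qquad(n\ge1).
\]
The chain likewise has $e_n=\Theta(1/n)$. In any fixed network, order $O(1/\delta)$ rejects every distribution at distance at least $\delta$ from $\mathcal Q$. In these two networks, order $\Omega(1/\delta)$ is necessary.

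\section{General networks}\label{Sec:General}

Let $\Gamma$ be the graph on $V$ in which two nodes are adjacent when they have a common parent. Write $\mathsf C_k$ and $\mathsf P_k$ for the cycle and the path on $k$ vertices. Let $\mathsf P_6^2$ be the graph on $[6]$ in which distinct $i,j$ are adjacent when $|i-j|\le2$. Call a network \emph{tame} if
\begin{enumerate}
\item[(T1)] every clique of $\Gamma$ is a face;
\item[(T2)] $\Gamma$ has no induced $\mathsf C_4$, $\mathsf C_5$, $\mathsf P_5$ or $\mathsf P_6^2$.
\end{enumerate}
Both properties pass to the network induced on a subset of the nodes.

\subsection{Transfer of the obstruction}

Consider either the triangle or the chain, with node set $W$ and the alphabets of Section~\ref{Sec:Lower}. We call it the \emph{pattern}. A \emph{copy} of the pattern is a family of nonempty sets $U_w\subset V$, $w\in W$, such that $\bigcup_{w\in F}U_w$ is a face exactly when $F$ is a face of the pattern. The sets may overlap.

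\begin{lemma}[Transfer]\label{lem:transfer}
Suppose that a network contains a copy of the pattern and that $|\Omega_v|\ge\prod_{w:v\in U_w}|\Omega_w|$ for every $v$. Then
\[
e_n(\textup{network})\ge\frac{e_n(\textup{pattern})}{1+\sum_w(|U_w|+1)}.
\]
\end{lemma}

\begin{proof}
Let $P$ pass order $n$ in the pattern. Define $P'$ by sampling $x$ from $P$ and letting $v$ output the tuple $(x_w)_{w:v\in U_w}$. Each source of the pattern has a maximal face $F$ as its set of children. Assign to it a source of the network that reaches $\bigcup_{w\in F}U_w$. The assigned sources are distinct, because the union of two maximal faces is not a face. Using their indices and ignoring all others turns an inflation for $P$ into one for $P'$.

Let $Q'$ be compatible with the network, with $\dist(P',Q')=\delta$. Fix $w$ and write $U_w=\{v_1,\ldots,v_k\}$. In a model for $Q'$, let $\xi_l$ be the $w$-component of the output of $v_l$, with unused symbols decoded arbitrarily. The variables $\xi_1,\ldots,\xi_k$ agree with probability at least $1-\delta$.

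Let $\lambda^0$ be the vector of sources and $\lambda'$ an independent copy. Obtain $\lambda^l$ from $\lambda^{l-1}$ by replacing all sources outside $\pa(v_l)$ by their values in $\lambda'$. Every $\lambda^l$ has the original law, and $\xi_l(\lambda^l)=\xi_l(\lambda^{l-1})$. With probability at least $1-(k+1)\delta$, agreement holds at each of $\lambda^0,\ldots,\lambda^k$. In that event $\xi_1(\lambda^0)=\xi_1(\lambda^k)$.

The variable $\zeta_w=\xi_1(\lambda^k)$ depends only on $\lambda'$ and on the common parents of $U_w$. Use an independent $\lambda'$ for each $w$. Each source of the network then influences the $\zeta_w$ only within a face of the pattern. So the law of $(\zeta_w)_w$ is compatible with the pattern, and its distance from $P$ is at most $\delta+\sum_w(|U_w|+1)\delta$.
\end{proof}

Every network that is not tame contains such a copy. If (T1) fails, take a minimal clique $\{v_1,\ldots,v_k\}$ that is not a face. Then $k\ge3$, and the sets $\{v_1\},\{v_2\},\{v_3,\ldots,v_k\}$ form a copy of the triangle. If (T1) holds and (T2) fails, number the vertices of the forbidden subgraph consecutively. The following sets form a copy of the chain:
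\begin{equation}\label{eq:copies}
\begin{array}{c|ccccc}
 &U_L&U_A&U_B&U_C&U_R\\\hline
\mathsf C_4&\{4,1\}&\{1\}&\{2\}&\{3\}&\{3,4\}\\
\mathsf C_5&\{5,1\}&\{1\}&\{2\}&\{3\}&\{4\}\\
\mathsf P_5&\{1\}&\{2\}&\{3\}&\{4\}&\{5\}\\
\mathsf P_6^2&\{1\}&\{2\}&\{3,4\}&\{5\}&\{6\}
\end{array}
\end{equation}
In each row, the union of two different sets is a clique exactly when they are consecutive.

\subsection{The structure of tame networks}

For $H\subset V$, let $\partial H$ be the set of vertices outside $H$ with a neighbor in $H$. The next lemma is related to the work of Ho\`ang and Reed on prime graphs \cite{Hoang1989}. We give a direct proof.

\begin{lemma}\label{lem:clique}
If a nonempty graph $\Gamma$ satisfies \textup{(T2)}, it has a maximal clique $N$ such that, for every component $H$ of $\Gamma-N$, each vertex of $H$ is adjacent to all of $\partial H$.
\end{lemma}

\begin{proof}
There is no induced cycle of length at least four, since the cycles of length at least six contain $\mathsf P_5$.

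We first show that if $H$ is connected and $\partial H$ is a clique, then some vertex of $H$ is adjacent to all of $\partial H$. Choose $u_0\in H$ with the most neighbors in $\partial H$, and suppose that it misses $b\in\partial H$. Take a shortest path $u_0,\ldots,u_k$ in $H$ to a neighbor of $b$. Every neighbor $b'\in\partial H$ of $u_0$ is adjacent to $u_k$. Otherwise, with $u_j$ the last neighbor of $b'$ on the path, $b',u_j,\ldots,u_k,b$ would be an induced cycle of length at least four. Thus $u_k$ has more neighbors in $\partial H$ than $u_0$, a contradiction.

Call a connected set $H$ \emph{defective} if $\partial H$ is a clique and some vertex of $H$ misses a vertex of $\partial H$. We claim that two disjoint defective sets $H,H'$ cannot have the same boundary $S$. There are no edges between such sets. By the preceding paragraph and connectedness, $H$ contains an edge $uv$ with $u$ adjacent to all of $S$ and $v$ not. Choose $u'v'$ in $H'$ in the same way. If some $b\in S$ misses both $v$ and $v'$, then $v,u,b,u',v'$ induce $\mathsf P_5$. Otherwise choose $b\in S$ missing $v$ and $b'\in S$ missing $v'$. Then $v,u,b',b,u',v'$ induce $\mathsf P_6^2$. This proves the claim.

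Suppose now that $\Gamma-N$ has a defective component for every maximal clique $N$. Let $H(N)$ be one whose boundary has the fewest vertices, and choose $N$ to minimize $|H(N)|$. Write $H=H(N)$ and $S=\partial H\subset N$. Take $u\in H$ adjacent to all of $S$, and extend $S\cup\{u\}$ to a maximal clique $N'$. Then $N'\subset S\cup H$.

The connected set $H'=H(N')$ avoids $S$, so it either lies in $H$ or is disjoint from it. In the first case it omits $u$, contrary to the choice of $N$. In the second case $\partial H'\subset S$. If $H'$ meets $N$, it contains a vertex adjacent to all of $S$, so $\partial H'=S$. If it does not, it is a defective component of $\Gamma-N$, and the choice of $H(N)$ again gives $\partial H'=S$. Both possibilities contradict the claim.
\end{proof}

\subsection{Finite exactness and the dichotomy}

\begin{theorem}[Classification]\label{thm:dichotomy}
For a tame network with arbitrary finite alphabets, $\mathcal F_n=\mathcal Q$ whenever $n\ge\max(2,d)$. For a network that is not tame and whose alphabets all have at least $288$ elements,
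\begin{equation}\label{eq:dichotomy}
\frac1{8800(|V|+9)\,n}\le e_n\le\frac{1250\,s^2d}{n}\qquad(n\ge1).
\end{equation}
If \textup{(T1)} fails, alphabets with at least two elements suffice for \eqref{eq:dichotomy}.
\end{theorem}

\begin{proof}
Suppose first that the network is not tame. The upper bound is Theorem~\ref{thm:rate}. The lower bound follows from Theorems~\ref{thm:triangle} and~\ref{thm:chain} and Lemma~\ref{lem:transfer}. The denominator in that lemma is at most $|V|+4$ for the triangle and at most $13$ for the copies in \eqref{eq:copies}, where $|V|\ge4$. The triangle copy needs two symbols per node, and the chain copies need at most $288$.

For tame networks we use induction on $|V|$. Let $P\in\mathcal F_n$. Take $N$ from Lemma~\ref{lem:clique}, and let $H_1,\ldots,H_m$ be the components of $\Gamma-N$. If $m=0$, then $V$ is a face and $P$ is compatible. Otherwise, the marginal of $P$ on each $H_i$ passes order $n$ in the induced network, and so is compatible by induction.

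The children of a source form a clique. They therefore either lie in $N$, or meet exactly one $H_i$ and lie in $H_i\cup\partial H_i$. Say that the source has type $0$ or type $i$, respectively. For $\mathbf t\in[n]^m$, give index $1$ to the sources of type $0$ and index $t_i$ to those of type $i$. The selected outcome has the form
\begin{equation}\label{eq:selected}
\bigl(X_N^{\mathbf t},\,Y_1^{t_1},\ldots,Y_m^{t_m}\bigr),
\end{equation}
where $Y_i^t$ takes values in the outcomes of $H_i$. For $v\in N$, the variable $X_v^{\mathbf t}$ depends only on those $t_i$ for which $v\in\partial H_i$.

The outcome \eqref{eq:selected} has law $P$ and is independent of the array $(Y_i^t)_{i,\,t\ne t_i}$. For $\mathbf t=(1,\ldots,1)$ this follows from (I2), and the general case follows from (I1). Taking $t_i=2$ and all other entries equal to $1$ shows that, under $P$, the outcome on $H_i$ is independent of the outcomes on the other components. The components are thus mutually independent under $P$. By (I2), all the variables $Y_i^t$ are independent.

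Since $n\ge d$, we can choose lists $y_i^1,\ldots,y_i^n$ that lie in the support of the marginal on $H_i$ and exhaust it. The event
\[
E=\{Y_i^t=y_i^t\text{ for all }i,t\}
\]
has positive probability. Given $E$, the variable $X_N^{\mathbf t}$ has the conditional law under $P$ of the outcome on $N$, given the outcomes $y_1^{t_1},\ldots,y_m^{t_m}$ on the components.

We now build a model for $P$. Sample the array $(X_N^{\mathbf t})_{\mathbf t}$ conditionally on $E$, and give it to the face $N$. Independently, run a compatible model on each $H_i$. If a variable of that model is read within a face $F\subset H_i$, then $F\cup\partial H_i$ is a clique by Lemma~\ref{lem:clique}, and hence a face. Every node of $\partial H_i$ may therefore read all these variables and compute the outcome on $H_i$. Let $t_i$ be the first position of that outcome in the list $y_i^1,\ldots,y_i^n$. Each $v\in N$ knows the indices on which $X_v^{\mathbf t}$ depends, and outputs this value. The resulting law is $P$.
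\end{proof}

When every source has at most two children, the tame networks are those whose graph is a forest of diameter at most three in each component. These are the unions of double stars recalled from Ref.~\cite{Blair2026}.

\section{Discussion}

The worst-case error of the inflation hierarchy has only two possible behaviors once the alphabets are large enough. It vanishes at a finite order, or it is of order exactly $1/n$. Both bounds come from changing the source weights. Complex weights carry feasible distributions a distance of order $1/n$ outside the compatible set, and positive weights on a single table bring every feasible distribution back to within that distance.

We have not optimized the constants or the dependence on $s$ and $d$. The upper bound holds for all alphabets. When (T1) holds and (T2) fails, our lower bound uses a large alphabet, and we do not determine the rate for all smaller ones.

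Theorem~\ref{thm:rate} also applies to any strengthened hierarchy whose feasible sets lie in $\mathcal F_n$. The lower bounds concern (I1) and (I2) only. We do not know whether additional semidefinite constraints can improve the worst-case exponent. Quantum inflation is not covered either, since the reconstruction starts from a deterministic table.

\begin{thebibliography}{99}
\bibitem{Branciard2010} C. Branciard, N. Gisin, and S. Pironio, Characterizing the nonlocal correlations created via entanglement swapping, Phys. Rev. Lett. \textbf{104}, 170401 (2010).
\bibitem{Fritz2012} T. Fritz, Beyond Bell's theorem: correlation scenarios, New J. Phys. \textbf{14}, 103001 (2012).
\bibitem{Tavakoli2022} A. Tavakoli, A. Pozas-Kerstjens, M.-X. Luo, and M.-O. Renou, Bell nonlocality in networks, Rep. Prog. Phys. \textbf{85}, 056001 (2022).
\bibitem{Wolfe2019} E. Wolfe, R. W. Spekkens, and T. Fritz, The inflation technique for causal inference with latent variables, J. Causal Inference \textbf{7}, 20170020 (2019).
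\bibitem{Gitton2025} V. Gitton and R. Renner, The Elegant Joint Measurement is non-classical in the triangle network, arXiv:2510.15143.
\bibitem{NW2020} M. Navascu\'es and E. Wolfe, The inflation technique completely solves the causal compatibility problem, J. Causal Inference \textbf{8}, 70 (2020).
\bibitem{Blair2026} W. Blair, manuscript on termination of inflation for classical pair-source networks (2026). Cited from memory and not verified; no proof here depends on it.
\bibitem{Becsi2026} P. Becsi and M. J. Hoban, Bounding classical and quantum correlations in Bayesian networks with quasiprobabilities, arXiv:2606.23372.
\bibitem{Xu2026} X. Xu, I. Klep, and M.-O. Renou, Quantum inflation and source-transfer hierarchies are complete for tree networks, arXiv:2609.19310.
\bibitem{ZhouKeren2026} Y. Zhou and D. Keren, Convergence without finite exactness in the eigenstate quantum bootstrap, arXiv:2610.07775.
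\bibitem{Boreiri2023} S. Boreiri, A. Girardin, B. Ulu, P. Lipka-Bartosik, N. Brunner, and P. Sekatski, Towards a minimal example of quantum nonlocality without inputs, Phys. Rev. A \textbf{107}, 062413 (2023).
\bibitem{Boreiri2023b} S. Boreiri, B. Ulu, N. Brunner, and P. Sekatski, Noise-robust proofs of quantum network nonlocality, arXiv:2311.02182.
\bibitem{Gurvits2008} L. Gurvits, Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, Electron. J. Combin. \textbf{15}, R66 (2008).
\bibitem{Barvinok2011} A. Barvinok and A. Samorodnitsky, Computing the partition function for perfect matchings in a hypergraph, Combin. Probab. Comput. \textbf{20}, 815 (2011).
\bibitem{McCullagh2014} P. McCullagh, An asymptotic approximation for the permanent of a doubly stochastic matrix, J. Stat. Comput. Simul. \textbf{84}, 404 (2014).
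\bibitem{Hoang1989} C. T. Ho\`ang and B. A. Reed, Some classes of perfectly orderable graphs, J. Graph Theory \textbf{13}, 445 (1989).
\end{thebibliography}

\end{document}
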